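\documentclass[prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ex}{\hat{\mathbf{x}}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{All-angle magnetic control of polariton spin transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An in-plane magnetic field is known to stop the optical spin Hall effect for
exciton-polaritons that move along the field. We show that it can cancel the
effect for all directions of propagation at once, on a set of equidistant lines.
A beam of any shape and divergence then passes from line to line as a scalar
wave, and all transverse modes of a lossless channel bounded by two such lines
are spin degenerate. These results are exact for the linear wave equation of the
cavity. We find necessary and sufficient conditions for the cancellation in the
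presence of loss, and relate it to a hidden SU(2) symmetry.
\end{abstract}

\maketitle

Exciton-polaritons in optical microcavities carry a pseudospin that can be
written and read with polarized light and transported over hundreds of microns.
It is the working variable of polariton spin transistors and
switches~\cite{Johne,Amo}, and its coherent transport has been extended to room
temperature~\cite{Shi}. Such devices need the polarization at the output to be
independent of the way the particle has crossed the structure.

The main obstacle is the optical spin Hall effect
(OSHE)~\cite{Kavokin,Leyder}. The longitudinal-transverse (LT) splitting makes
the pseudospin precess about an axis that depends on the wave vector, so the
plane waves forming a beam acquire different polarizations. Around a small
source the polarization does revive on rings~\cite{Kammann}, but the rings move
with the source and wash out when it is extended. A field in the Faraday
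geometry reshapes the pattern~\cite{Morina}. Caputo \emph{et al.}~\cite{Caputo}
showed that a field in the Voigt geometry can stop the precession altogether,
though only for polaritons moving along the field with one particular speed.
This wave vector is a Dirac point of the dispersion, near which the dynamics has
been described by a Rashba-like gauge field~\cite{Tercas,Bahrova}. The Voigt
field also tunes the zitterbewegung~\cite{Sedov}, and the splitting can be tuned
electrically in liquid-crystal cavities~\cite{Lekenta}.

For electrons, a precession independent of direction is provided by the
persistent spin helix, which arises when the two Fermi contours are translates
of each other~\cite{Schliemann,Bernevig}. Its optical version~\cite{Krol} uses a
Rashba-Dresselhaus coupling, linear in the wave vector, between two cavity modes
of opposite parity~\cite{Rech,Liang}. The ideal model of that helix leaves out
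the LT splitting.

In this Letter we show that an ordinary cavity in a Voigt field supports an exact
spin helix produced by the LT splitting itself. The OSHE then cancels on a family
of lines parallel to the field for every plane wave, evanescent ones included.
We determine all uniform fields for which this happens, without a ray, paraxial
or weak-splitting approximation. We then obtain a complete stop of the spin beats
in a multimode one-dimensional (1D) channel, and a closed-form solution for the
two-dimensional (2D) expansion. The same method shows how to restore the
Rashba-Dresselhaus helix in the presence of LT splitting.

We consider a planar cavity at low polariton density. With $\hbar=1$, the
Hamiltonian in the circular basis is
\begin{subequations}\label{H}
\begin{gather}
\hat H=\frac{k^2}{2m}-\frac{i\gamma}{2}+\frac12\,\bm\Omega_{\kk}\cdot\sg,\\
\Omega_x+i\Omega_y=\frac{\epsilon}{m}(k_x+ik_y)^2-\beta(B_x+iB_y)^2 .
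\end{gather}
\end{subequations}
The in-plane part of $\bm\Omega_{\kk}$ is that of Ref.~\cite{Caputo}, with the LT
splitting $\Delta_{\rm LT}=\epsilon k^2/m$. We take $0<\epsilon<1$ and $\beta>0$.
The constant $\Omega_z$ is the Zeeman splitting due to a normal component of the
field, and $\gamma$ is the loss rate. A stationary wave of energy $E>0$ obeys
$\LL\psi=0$, where $\kk=-i\nabla$ and $\LL=2m(\hat H-E)$ reads
\begin{equation}\label{L}
\LL=k^2-p^2+\epsilon\big[(k_x^2-k_y^2)\sigma_x+2k_xk_y\sigma_y\big]+\bb\cdot\sg .
\end{equation}
Here $p^2=p_0^2+i\Gamma$, $p_0^2=2mE$, $\Gamma=m\gamma$, and
$\bb=m\big(\beta B_y^2-\beta B_x^2,\,-2\beta B_xB_y,\,\Omega_z\big)$.
A built-in birefringence simply adds to $\bb$. Equation~\eqref{L} also holds for
the coupled photon, bright-exciton and dark-exciton system at any Rabi splitting
(see Supplementary material), so the polariton dispersion need not be parabolic.
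We use the notation
\begin{equation}\label{not}
s^2=1-\epsilon^2,\qquad K^2=\frac{p^2}{s^2},\qquad Q^2=\frac{\epsilon b_x}{s^2},
\end{equation}
and $\lambda=(K^2-k_y^2)^{1/2}$ with ${\rm Im}\,\lambda\ge0$.

A ray picture suggests where to look. Let $\mathbf B\parallel y$ and
$\beta B^2=\Delta_{\rm LT}$. For motion with speed $v$ at an angle $\theta$ to the
$x$ axis, Eq.~\eqref{H} gives
$\Omega_x+i\Omega_y=2\Delta_{\rm LT}e^{i\theta}\cos\theta$. The zero at
$\theta=\pi/2$ is the suppression found in Ref.~\cite{Caputo}. In all other
directions the precession rate is proportional to $v_x$, so the precession angle
$2\Delta_{\rm LT}x/v$ depends only on $x$. This argument neglects diffraction,
loss and the different velocities of the two branches. We now show that its
conclusion survives all three.

Let $\gamma>0$ and let the sources lie in $x\le0$. At fixed real $k_y$, the field
in $x>0$ is a decaying solution of an ordinary differential equation. Since
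$\LL(\kk)+i\Gamma$ is Hermitian for real $\kk$, the determinant $D=\det\LL$ has no
real zeros. Switching off $\epsilon$ and $\bb$ continuously then shows that
exactly two of its four roots in $k_x$, say $k_1$ and $k_2$, lie in the upper half
plane. The decaying solutions thus form a two-dimensional space. One that
vanishes at $x=0$ vanishes everywhere, because
$0={\rm Im}\int_0^\infty\psi^\dagger\LL\psi\,dx=-\Gamma\int_0^\infty|\psi|^2dx$.
Hence
\begin{equation}
\psi(X,k_y)=T(X,k_y)\,\psi(0,k_y),
\end{equation}
where the $2\times2$ transfer matrix $T$ has eigenvalues $e^{ik_{1,2}X}$. The OSHE
is cancelled at the distance $X>0$ when $T$ is proportional to the unit matrix.

Our main result is the following. \emph{The matrix $T(X,k_y)$ is proportional to
the unit matrix on an interval of $k_y$ if and only if}
\begin{subequations}\label{cond}
\begin{gather}
b_x=\epsilon p_0^2,\qquad b_y=0,\qquad b_z=\pm\epsilon\Gamma/s,\label{conda}\\
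X=n\ell,\qquad \ell=\frac{\pi}{Q}=\frac{\pi s}{\epsilon p_0},\qquad n=1,2,\dots
\end{gather}
\end{subequations}
\emph{In that case, for every real $k_y$,}
\begin{equation}\label{T}
T(n\ell,k_y)=(-1)^n\exp\!\Big(in\ell\sqrt{K^2-k_y^2}\Big).
\end{equation}
In terms of the fields, Eq.~\eqref{conda} reads $B_x=0$,
$\beta B_y^2=\Delta_{\rm LT}(p_0)$ and $\Omega_z=\pm\epsilon\gamma/s$. The in-plane
field is the compensation field of Ref.~\cite{Caputo}, and a small tilt balances
the loss. Up to a sign, Eq.~\eqref{T} is the propagator of the scalar Helmholtz
equation. A beam of any profile that is uniformly polarized on the line $x=0$
therefore has the same uniform polarization on every line $x=n\ell$. By the
``only if'' part, no uniform field extends the cancellation to the space between
the lines.

To prove this, we compute the determinant of Eq.~\eqref{L},
\begin{align}
D={}&s^2k^4-2p^2k^2-2\epsilon b_x(k_x^2-k_y^2)\nonumber\\
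&-4\epsilon b_yk_xk_y+p^4-\bb^2 .\label{D}
\end{align}
For $D_\pm=(k_x\mp Q)^2+k_y^2-K^2$ we have
\begin{equation}\label{DD}
D_+D_-=k^4-2K^2k^2-2Q^2(k_x^2-k_y^2)+(K^2-Q^2)^2 .
\end{equation}
Comparing the two expressions gives the identity
\begin{subequations}\label{id}
\begin{gather}
D=s^2\big(D_+D_--\mu^2\big)-4\epsilon b_yk_xk_y,\\
\mu^2=\nu^2+\frac{b_y^2+b_z^2}{s^2},\qquad \nu=\frac{\epsilon p^2-b_x}{s^2}.
\end{gather}
\end{subequations}
Under Eq.~\eqref{conda}, $\nu=i\epsilon\Gamma/s^2$ and $\mu=0$, so that
$D=s^2D_+D_-$. The decaying roots are $\lambda\pm Q$. They are distinct, so every
decaying solution has the form $e^{i\lambda x}(u_+e^{iQx}+u_-e^{-iQx})$ with
constant spinors $u_\pm$. At $x=n\pi/Q$ this gives Eq.~\eqref{T}.

Without loss, the factorization says that the isofrequency contour consists of
two equal circles centred at $\pm Q\ex$, which cross at the Dirac points. One
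branch of this contour, made of arcs of these circles, is given in the supplement
of Ref.~\cite{Bahrova}. The balance of loss against $\Omega_z$ resembles the
competition between dichroism and chirality in crystal optics~\cite{Berry}.

For the converse, suppose that $T$ is scalar on an interval. Then $k_1-k_2$ is an
integer multiple of $2\pi/X$ there, and one value $2Q'=2\pi n/X$ occurs for
infinitely many $k_y$. If $n\ne0$, the polynomials $D(\kk)$ and $D(\kk+2Q'\ex)$
have infinitely many common zeros, and by B\'ezout's theorem they share an
irreducible factor $F$. This factor depends on $k_x$, because the coefficient of
$k_x^4$ in $D$ is a nonzero constant. So $F(\kk)$ and $F(\kk-2Q'\ex)$ are
different factors of $D$. If $n=0$, the same argument applied to $D$ and
$\partial D/\partial k_x$ gives a repeated factor. In both cases
$F(\kk)F(\kk-2Q'\ex)$ divides $D$.

The square of the leading part of $F$ must then divide
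$k^4=(k_x+ik_y)^2(k_x-ik_y)^2$. A linear factor $k_x\pm ik_y-c$ would vanish at a
real $\kk$, which is excluded. Hence $F$ is quadratic with leading part $k^2$, and
\begin{equation}\label{conv}
D=s^2\prod_\pm\big[(\kk-\mathbf c\pm Q'\ex)^2-K'^2\big]
\end{equation}
for some complex $\mathbf c$ and $K'$. As $D$ has no cubic terms, $\mathbf c=0$.
By Eqs.~\eqref{DD} and \eqref{id}, the quadratic terms give $K'^2=K^2$,
$Q'^2=Q^2$ and $b_y=0$, and the constant term gives $\nu^2=-b_z^2/s^2$. Thus $\nu$
is purely imaginary with modulus $|b_z|/s$, which is Eq.~\eqref{conda}. Finally,
$Q'^2=Q^2>0$ forces $X$ to be a multiple of $\ell$. This completes the proof.

Let us apply the result to the 1D case, a channel along the field with hard walls
at $x=0$ and $x=W$. If $W\ll\ell$, first-order perturbation theory cancels the
splitting of the $j$th transverse mode at
$m\beta B^2=\epsilon(p_0^2-2j^2\pi^2/W^2)$, so each mode needs its own field.
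Now take $W=n\ell$ and impose Eq.~\eqref{conda}. The solutions
$\psi(x)e^{ik_yy}$ that vanish at $x=0$ are $\psi(x)=\Phi(x)\zeta$ with an
arbitrary spinor $\zeta$. In the Supplementary material we derive
\begin{equation}\label{Phi}
\Phi(n\ell)=\frac{(-1)^n\sin n\lambda\ell}{s^2\lambda}
\left[1-\frac{N}{2(\lambda^2-Q^2)}\right],
\end{equation}
where $N=\nu(\epsilon+\sigma_x)-b_z\sigma_z$. Without loss $N=0$, and the whole
matrix vanishes at $\lambda=j\pi/W$. The complete set of propagation constants is
therefore
\begin{equation}\label{modes}
k_{y,j}^2=K^2-(j\pi/W)^2,\qquad j=1,2,\dots,
\end{equation}
and \emph{each of them is doubly degenerate}. A single field stops the spin beats
in every mode, for any input polarization and any length of the channel. All
doublets with $j<n/\epsilon$ propagate, which is about twenty for $n=1$ and
$\epsilon=0.05$. In ray language, each flight from wall to wall turns the
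pseudospin by a multiple of $2\pi$.

With loss, all doublets with $j\ne n$ remain exactly degenerate. Using
$\det N=0$ and ${\rm tr}\,N=2\epsilon\nu$, we find
\begin{equation}
\det\Phi(W)=\frac{\sin^2\lambda W}{s^4\lambda^2}\,
\frac{\lambda^2-\epsilon^2K^2}{\lambda^2-Q^2}.
\end{equation}
The doublet $j=n$ thus splits into $\lambda^2=Q^2$ and $\lambda^2=\epsilon^2K^2$.
Its two values of $k_y^2$ differ only in their imaginary parts, by the fraction
$\epsilon^2$.

In general different modes still interfere, since their transverse polarization
profiles differ. On the axis of the channel $W=2\ell$ this interference leaves
the polarization untouched. Equation~\eqref{Phi} gives
$\psi(2\ell)=-2\cos(\lambda\ell)\,\psi(\ell)$, so only the modes with odd $j$ are
nonzero on the axis. There the field is
$\sum_{j\,\rm odd}\xi_je^{ik_{y,j}y}$ with arbitrary spinors $\xi_j$, just as in a
channel without LT splitting. A multimode signal launched with all $\xi_j$
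parallel keeps its polarization along the whole axis, with or without loss.

We turn to the 2D expansion and set $\gamma=0$, so that $\bb=(\epsilon p^2,0,0)$
and $Q=\epsilon K$. The operator $\LL$ itself then factorizes. Define
$C=1+\epsilon\sigma_x$ and
\begin{equation}
P_\pm=K\pm\sg\cdot(\kk\mp Q\ex)=Ks^2C^{-1}\pm\sg\cdot\kk .
\end{equation}
Since $\LL=(\sg\cdot\kk)\,C\,(\sg\cdot\kk)-K^2s^4C^{-1}$, we obtain
\begin{equation}\label{fact}
\LL=-P_-CP_+=-P_+CP_-,\quad C(P_++P_-)=2Ks^2 .
\end{equation}
Any solution of $\LL\psi=0$ is the sum of $CP_-\psi/(2Ks^2)$ and
$CP_+\psi/(2Ks^2)$, which are annihilated by $P_+$ and $P_-$, respectively.
Conversely, whatever is annihilated by $P_+$ or $P_-$ is a solution. The general
solution in any region of the plane is therefore
\begin{equation}\label{gen}
\psi=e^{iQx}\chi_1+e^{-iQx}\sigma_z\chi_2,\quad (K+\sg\cdot\kk)\chi_{1,2}=0 .
\end{equation}
The spinors $\chi_1$ and $\chi_2$ obey the same Dirac equation, so any SU(2)
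rotation of the pair maps solutions to solutions. This hidden symmetry is the
counterpart of the one in Ref.~\cite{Bernevig}, but it holds at a single energy
and needs no term linear in $\kk$. For every $\mathbf q$ with $|\mathbf q|=K$ and
every spinor $\xi$, Eq.~\eqref{gen} contains the exact helix
\begin{equation}\label{helix}
\psi=e^{i\mathbf q\cdot\mathbf r}\exp\big(-iQx\,\sg\cdot\mathbf q/K\big)\,\xi .
\end{equation}

The field of a point source follows at once. Let $H_0$ and $H_1$ be the Hankel
functions of the first kind, and let $g=(i/4)H_0(Kr)$, so that
$(k^2-K^2)g=\delta(\mathbf r)$. The outgoing waves
$G_\pm=e^{\pm iQx}(K\mp\sg\cdot\kk)g$ satisfy $P_\pm G_\pm=-\delta(\mathbf r)$. By
Eq.~\eqref{fact}, $G=(G_++G_-)/(2Ks^2)$ solves $\LL G=\delta(\mathbf r)$.
Explicitly,
\begin{equation}\label{G}
G=\frac{i}{4s^2}\Big[H_0(Kr)\cos Qx+H_1(Kr)\sin Qx\,\frac{\sg\cdot\mathbf r}{r}\Big].
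\end{equation}
For a $\sigma^+$ source the degree of circular polarization is
\begin{equation}
P_c=\frac{|H_0|^2\cos^2Qx-|H_1|^2\sin^2Qx}{|H_0|^2\cos^2Qx+|H_1|^2\sin^2Qx},
\end{equation}
which tends to $\cos2Qx$ for $Kr\gg1$. The rings of the OSHE have become straight
stripes. At any distance from the source, $P_c$ equals $+1$ on the lines
$x=n\ell$ and $-1$ halfway between them. By superposition, both values are kept
for any $\sigma^+$ source distributed along $x=0$. This gives a spin inverter with
full contrast and no limit on the angular aperture.

The cancellation also survives multiple scattering by thin obstacles on the
lines, described by a potential $\sum_nU_n(y)\,\delta(x-n\ell)$. The
Lippmann-Schwinger equation for the field on the lines involves $G$ only at
$x\in\ell\mathbb Z$, where it equals the scalar $\pm g/s^2$. For sources on the
lines, the equation is thus the same for both spin components and does not mix
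them. Any circuit of slits, gratings and masks of this kind transmits the
polarization unchanged from line to line.

It remains to see how sensitive the effect is to detuning. For $b_y=0$,
Eq.~\eqref{id} is biquadratic in $k_x$ and yields
\begin{equation}\label{split}
(k_1-k_2)^2=2(\lambda^2+Q^2)-2\sqrt{(\lambda^2-Q^2)^2-\mu^2},
\end{equation}
where the square root equals $\lambda^2-Q^2$ at $\mu=0$. Let $\gamma=\Omega_z=0$,
and let $E$ differ from the tuned value by a small fraction $\eta$ at fixed
$\bb$. Then $Q$ is unchanged and $\mu=\eta Q^2/\epsilon$. Up to a scalar factor,
$T(n\ell)=\cos\varphi+iM\sin\varphi$, where $M\to-\sg\cdot\mathbf q/K$ as
$\eta\to0$. Expanding Eq.~\eqref{split} for $|\mu|\ll\lambda^2-Q^2$, with
$\lambda=K\cos\theta$, gives
\begin{equation}\label{tol}
\varphi=\frac{(k_1-k_2)n\ell}{2}-n\pi\simeq
\frac{n\pi\eta^2}{8(\cos^2\theta-\epsilon^2)} .
\end{equation}
To leading order, the fraction of intensity in the wrong polarization is at most
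$\varphi^2$, which is quartic in the detuning. For propagation along the field,
as in Ref.~\cite{Caputo}, it is quadratic, $\sin^2(\eta Qy/2)$. For $\eta=0.1$ and
small $\epsilon$, over the distance $\ell$, the two values are $1.5\times10^{-5}$
(at $\theta=0$) and $2.4\times10^{-2}$. Omitting the tilt in a lossy cavity amounts
to setting $\eta=i\gamma/2E$, so the tilt matters only when the linewidth is
appreciable on the scale of $E$.

The required parameters are within reach. For small $\epsilon$, the flight across
one period at $\theta=0$ takes the time $\pi/(\beta B^2)$. At 9~T this is 32~ps and
255~ps for the two values $\hbar\beta=0.8$ and $0.1~\mu\text{eV/T}^2$ used in
Ref.~\cite{Caputo}, where the lifetime is about 100~ps. Birefringence can replace
the Voigt field. The perovskite cavity parameters of Ref.~\cite{Bahrova}
correspond to $\epsilon\approx0.25$ and $p_0\approx4.8~\mu\text{m}^{-1}$. They give
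$\ell\approx2.6~\mu$m, about one ninth of the decay length.

Our results assume a negligible polariton-polariton interaction, isotropic
kinetic and LT terms and, in the channel, ideal walls. Also, the axis of the helix
\eqref{helix} depends on the direction of motion. Unlike the ideal
Rashba-Dresselhaus helix, it is therefore not protected against scatterers located
between the lines.

In conclusion, the suppression of the optical spin Hall effect by an in-plane
magnetic field extends from one direction of propagation to all of them, on a set
of equidistant lines. We have found the necessary and sufficient conditions for
this cancellation, including the effect of loss. They make wide multimode
channels free of spin beats and allow polarization to be transmitted or inverted
by strongly divergent beams.

\section*{Supplementary material}

\emph{Coupled exciton-photon system.} Let Eq.~\eqref{H}, without the magnetic
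terms, describe the bare cavity photon. Let a Hermitian matrix $\hat H_X$ describe
all bright and dark excitons in an arbitrary uniform field, and let $R$ couple
them to the photon. We neglect exciton broadening and take $\hat H_X$ and $R$ to be
independent of $\kk$. For $E$ outside the spectrum of $\hat H_X$, the exciton
amplitude is $(E-\hat H_X)^{-1}R^\dagger\psi$. Eliminating it adds to the photon
Hamiltonian the Hermitian matrix
\begin{equation}
R(E-\hat H_X)^{-1}R^\dagger=\Sigma_0(E)+\bm\Sigma(E)\cdot\sg .
\end{equation}
The photon field thus obeys Eq.~\eqref{L} exactly, with $p_0^2=2m(E-\Sigma_0)$ and
the real vector $\bb=2m\bm\Sigma$. All results stated in terms of $p_0$, $\Gamma$
and $\bb$ carry over when $p_0^2>0$. The exception is the detuning estimate
\eqref{tol}, which assumes a fixed $\bb$. An energy dependence of $b_x$ also shifts
the period through Eq.~\eqref{not}.

\emph{Derivation of Eq.~\eqref{Phi}.} For $b_y=0$, Eqs.~\eqref{not} and \eqref{id}
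give
\begin{gather*}
k^2-p^2=\tfrac12(D_++D_-)+\epsilon\nu,\\
\epsilon(k_x^2-k_y^2)+b_x=2\epsilon k_x^2-\tfrac{\epsilon}{2}(D_++D_-)-\nu .
\end{gather*}
The adjugate of $\LL$ is therefore
$\tfrac12(D_++D_-)C-2\epsilon k_x\,\sg\cdot\kk+N$, and $\det N=-s^2\mu^2$. Under
Eq.~\eqref{conda} we divide by $D=s^2D_+D_-$ and use $D_--D_+=4Qk_x$ to get
\begin{equation}\label{res}
s^2\LL^{-1}=\sum_\pm\frac{1\mp(\epsilon/Q)\,\sg\cdot(\kk\mp Q\ex)}{2D_\pm}
+\frac{N}{D_+D_-}.
\end{equation}
For any complex $k_y$, define
$\Phi(x)=-(2\pi)^{-1}\oint\LL^{-1}e^{ik_xx}dk_x$, with a counterclockwise contour
enclosing all poles. Then $\LL\Phi=0$. Since $\LL^{-1}\sim C^{-1}/k_x^2$ at large
$k_x$, we have $\Phi(0)=0$ and $\Phi'(0)=C^{-1}$. The columns of $\Phi$ thus span
all solutions that vanish at $x=0$. The poles are at $k_x=\pm Q\pm\lambda$, and the
residues give
\begin{align}
s^2\Phi(x)={}&\Big[\cos Qx-\frac{\epsilon}{Q}\sin Qx\,
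(\sigma_x\partial_x+ik_y\sigma_y)\Big]\frac{\sin\lambda x}{\lambda}\nonumber\\
&+\frac{N}{4\lambda Q}\Big[\frac{\sin(\lambda+Q)x}{\lambda+Q}
-\frac{\sin(\lambda-Q)x}{\lambda-Q}\Big].
\end{align}
The singularities at $\lambda=0,\pm Q$ are removable. Setting $x=n\pi/Q$ gives
Eq.~\eqref{Phi}.

\emph{Rashba-Dresselhaus cavities.} Add the term
$2(\mathbf a\cdot\kk)\sigma_z$ to Eq.~\eqref{L}, with a real in-plane vector
$\mathbf a\neq0$~\cite{Rech,Krol}. The determinant \eqref{D} acquires the terms
$-4(\mathbf a\cdot\kk)^2-4b_z\,\mathbf a\cdot\kk$. For $\Gamma>0$ it still has the
leading part $s^2k^4$, no cubic terms and no real zeros. The proof in the main
text therefore applies: $T$ is scalar on an interval if and only if
Eq.~\eqref{conv} holds with $\mathbf c=0$ and $Q'=\pi n/X\neq0$. The case $Q'=0$ is
ruled out by Eq.~\eqref{RD} below. Comparing coefficients gives $b_z=0$ and
\begin{gather*}
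s^2K'^2=p^2+a^2,\qquad \epsilon b_y=-2a_xa_y,\\
s^2Q'^2=a^2+d,\qquad s^2(p^4-\bb^2)=(p^2-d)^2,
\end{gather*}
where $d=\epsilon b_x-2a_y^2$. The last equation is equivalent to
$(\epsilon^2p^2-d)^2+s^2(\epsilon^2\bb^2-d^2)=0$, and the preceding ones give
$\epsilon^2\bb^2-d^2=4s^2a_y^2Q'^2$. Hence $\epsilon^2p^2-d$ is purely imaginary,
so that $d=\epsilon^2p_0^2$. The complete conditions are
\begin{subequations}\label{RD}
\begin{gather}
s^2Q'^2=a^2+\epsilon^2p_0^2,\qquad 2s^2|Q'a_y|=\epsilon^2\Gamma,\\
\bb=\big(\epsilon p_0^2+2a_y^2/\epsilon,\;-2a_xa_y/\epsilon,\;0\big).
\end{gather}
\end{subequations}
They cannot be met at the mode resonance $\bb=0$, so there the LT splitting
prevents an exact revival. For $\Gamma\to0$ they reduce to $\mathbf a\parallel x$
and $\bb=(\epsilon p_0^2,0,0)$. Detuning the two modes by the LT splitting thus
restores an exact helix, with period $\pi s/(a^2+\epsilon^2p_0^2)^{1/2}$.

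\end{document}
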